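\documentclass[12pt]{iopart}

\usepackage{amssymb}

\begin{document}

\title[Difference between Gibbs and Boltzmann entropy in the Ising model]{Difference between Gibbs and Boltzmann entropy for interacting spins and example of the critical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gibbs entropy exceeds the mean Boltzmann entropy by the entropy of fluctuations $S_F$ of the macroscopic state. This difference is evaluated rigorously for the Ising ferromagnet of $N$ spins with plus boundary condition, with macroscopic states specified by energy and magnetization. In every dimension $d \geq 2$ it is found that $S_F - \ln N$ converges at all noncritical temperatures and diverges at the critical one. At the critical point of the square lattice $S_F = \frac{23}{16}\ln N + \frac{1}{2}\ln\ln N + \mathrm{const} + o(1)$, and the constant is identified. This follows from a joint local limit theorem for the critical energy and magnetization, which are shown to be asymptotically independent.
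\end{abstract}

\section{Introduction}
\label{Introduction}

Statistical physics works with two entropies. The Boltzmann entropy $S_B$ belongs to a macroscopic state and counts its microscopic realizations. The Gibbs entropy $S_G$ belongs to an ensemble. For large systems in equilibrium they agree to leading order in the number of particles $N$ \cite{Jaynes, GLTZ}. The size of their difference is a finer question, and it is hardest at a critical point, where fluctuations are not Gaussian.

\v{Z}upanovi\'{c} and Kui\'{c} \cite{ZK} have shown that the difference $S_F = S_G - \overline{S}_B$ between the Gibbs entropy and the mean Boltzmann entropy is the Shannon entropy of the macroscopic state, and have named it entropy of fluctuations. The same decomposition appears in \cite{Sorkin}. For independent particles with $m$ states, reference \cite{ZK} obtains $S_F \approx \frac{m-1}{2}\ln N + \mathrm{const}$, that is, $\frac{1}{2}\ln N$ for each free macroscopic variable. Interacting systems are discussed there only qualitatively. It is proposed that critical phenomena are marked by a large $S_F$, and that in the Ising model near and below the critical temperature $S_F$ is not negligible compared with $S_G$.

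A calculation of $S_F$ requires the probabilities of individual macroscopic states. In other words, it requires a local limit theorem. Convergence in distribution is not sufficient, since it does not control entropy from below. Dobrushin and Tirozzi \cite{DT} showed how to pass from the central limit theorem to the local one for Gibbs fields whose variance is proportional to $N$. Newman \cite{Newman} proved the joint central limit theorem for the energy and magnetization of a ferromagnet with finite susceptibility. The critical point is excluded by the assumptions of both works. For mean-field models, local limit theorems \cite{JKLM} and logarithmic terms in Shannon entropies \cite{CRS} are available at criticality too, because the probability of a macroscopic state is then explicit.

For the critical Ising model on an $L \times L$ square, Camia, Garban and Newman \cite{CGN1} proved that the magnetization divided by $L^{15/8}$ converges in distribution. In \cite{CGN2} they proved that the limit has a smooth density, by bounding its Fourier transform. Precise tails of the corresponding density for a window in the infinite plane were obtained recently in \cite{Density}. These results describe the continuum limit of the magnetization alone.

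The critical energy was studied by De Coninck \cite{DeConinck} and by Jiang \cite{Jiang}. From the exact partition function of a cylinder, Jiang proved that it is asymptotically Gaussian with variance $(8/\pi)L^2\ln L$, and conjectured a similar theorem for other boundary conditions, among them the plus one. A related remark on the energy field is made in \cite{GK}. We know of no earlier joint limit theorem for the total energy and magnetization of this model at the critical point, and of no local limit theorem there for either quantity.

Here we prove such a theorem and use it to determine $S_F$ up to a vanishing error. For the Ising model with plus boundary condition in $d \geq 2$ dimensions, with macroscopic states given by energy and magnetization, the results for $N \to \infty$ are
\begin{eqnarray}
\fl S_F = \ln N + \ln\left(\frac{\pi e}{4}\sqrt{\det\chi}\right) + o(1) , \qquad T \neq T_c , \label{eqnoncrit}\\
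\fl S_F - \ln N \to +\infty , \qquad T = T_c , \label{eqdiverge}\\
\fl S_F = \frac{23}{16}\ln N + \frac{1}{2}\ln\ln N + \frac{1}{2}\ln\frac{e}{8} + h_* + o(1) , \qquad T = T_c , \quad d = 2 . \label{eqmain}
\end{eqnarray}
Here $\chi$ is the covariance matrix per site of energy and magnetization in the infinite system, and $h_*$ is the differential entropy of the limit distribution found in \cite{CGN1}. The main result is (\ref{eqmain}).

Section \ref{General} reduces the calculation of $S_F$ to properties of a characteristic function. Section \ref{Anydim} treats the simpler relations (\ref{eqnoncrit}) and (\ref{eqdiverge}), and section \ref{Critical} the critical square lattice. Section \ref{Conclusion} discusses the consequences. The appendices contain the auxiliary estimates and the statements of the published results on which we rely.

\section{General relations for the entropy of fluctuations}
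\label{General}

Let $\Lambda \subset \mathbb{Z}^d$ be a cube of $N = L^d$ sites with spins $\sigma_x = \pm 1$. All spins outside $\Lambda$ are fixed to $+1$. For a finite set of sites $D$ we write
\begin{equation}
E_D = -\sum_{\{x,y\}}\sigma_x\sigma_y , \qquad M_D = \sum_{x \in D}\sigma_x ,
\end{equation}
where the first sum runs over nearest neighbour bonds with at least one end in $D$. The macroscopic state is $a = (E, M) = (E_\Lambda, M_\Lambda)$. Each of its $W(a)$ configurations has probability $p(a) = e^{-\beta E}/Z$, where $0 < \beta = 1/T < \infty$ is fixed and the Boltzmann constant is set to one. Averaging the logarithm of $P(a) = W(a)p(a)$ gives the relation of \cite{ZK},
\begin{equation}
S_F = S_G - \overline{S}_B = -\sum_a P(a)\ln P(a) , \label{eqSF}
\end{equation}
with $S_B = \ln W$ and $S_G = -\overline{\ln p}$.

Below, $c$ and $C$ denote positive constants which depend only on $d$ and $\beta$ and may change from line to line. There are at most $CN^2$ macroscopic states. Moreover, each spin takes either value with conditional probability at least $c$, whatever the other spins are. Consequently
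\begin{equation}
S_F \leq 2\ln N + C , \qquad S_G \geq cN . \label{eqcount}
\end{equation}
This elementary argument applies equally to free and periodic boundaries. Thus $S_F/S_G \to 0$ at every temperature, contrary to the proposal in \cite{ZK}. A sign of criticality can only be found in the terms of order $\ln N$ and below.

To reach these terms we need some notation. The Gibbs average in $D$, with the outside spins fixed to $\tau$, is $\langle\cdot\rangle_D^\tau$. In particular, $\langle F\rangle_D^\sigma$ is the conditional mean of $F$ given the actual spins outside $D$. A bar stands for $\langle\cdot\rangle_\Lambda^+$, and $\langle\cdot\rangle$ for its infinite volume limit. Covariances are written as $\langle F; G\rangle$. Distances are measured in the maximum norm, and $Q_r(x)$ is the set of sites within distance $r$ of $x$. Two sets are called separated if they are disjoint and no bond joins them.

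If $n$ spins are down and $n'$ bonds join two down spins, then $M = N - 2n$ and $E = E_0 + 4dn - 4n'$, where $E_0$ is the ground state energy. Hence $E$ changes in steps of 4 and $M$ in steps of 2. With
\begin{equation}
X_D = sE_D + tM_D , \qquad \phi_D^\tau(s,t) = \langle e^{iX_D}\rangle_D^\tau , \qquad \phi = \phi_\Lambda^+ ,
\end{equation}
Fourier inversion on this lattice of values reads
\begin{equation}
P(E,M) = \frac{8}{(2\pi)^2}\int_{\mathcal{R}}\phi(s,t)\, e^{-isE - itM}\, ds\, dt , \label{eqinv}
\end{equation}
where $\mathcal{R}$ is the rectangle $|s| \leq \pi/4$, $|t| \leq \pi/2$.

Let $U = (E - \overline{E})/\lambda_E$ and $V = (M - \overline{M})/\lambda_M$, with scales $\lambda_E, \lambda_M \to \infty$. Suppose that
\begin{itemize}
\item[(i)] $(U,V)$ converges in distribution;
\item[(ii)] $\overline{U^2} + \overline{V^2}$ stays bounded;
\item[(iii)] for $(u/\lambda_E, v/\lambda_M) \in \mathcal{R}$, the modulus $|\phi(u/\lambda_E, v/\lambda_M)|$ is bounded by an integrable function of $(u,v)$ which does not depend on $L$.
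\end{itemize}
A standard argument, given in \ref{appfourier}, then shows that the limit has a continuous density $f$ of finite entropy, and that
\begin{eqnarray}
\frac{\lambda_E\lambda_M}{8}P(E,M) = f(U,V) + o(1) \quad \mbox{uniformly} , \label{eqlocal}\\
S_F = \ln\frac{\lambda_E\lambda_M}{8} - \int f\ln f + o(1) . \label{eqentropy}
\end{eqnarray}
The same holds for $E$ alone, or $M$ alone, with $\lambda_E/4$ or $\lambda_M/2$ in place of $\lambda_E\lambda_M/8$.

Condition (iii) is approached by conditioning, as in \cite{DT}. Separated sets $D_1, \dots, D_k \subset D$ are independent once all other spins are given, so that
\begin{equation}
|\phi_D^\tau| \leq \Big\langle\prod_{j=1}^k |\phi_{D_j}^\sigma|\Big\rangle_D^\tau . \label{eqproduct}
\end{equation}
If $X_D'$ is an independent copy of $X_D$ with the same boundary condition, we also have
\begin{equation}
1 - |\phi_D^\tau|^2 = \langle 1 - \cos(X_D - X_D')\rangle_D^\tau . \label{eqcos}
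\end{equation}
Take for $D$ a cube of side 4. Consider in it the configuration with all spins up, one with a single interior spin down, and one with two adjacent interior spins down. Each has probability at least $c$ for every $\tau$. Therefore (\ref{eqcos}) is at least
\begin{equation}
c\left[2 - \cos(4ds - 2t) - \cos((8d-4)s - 4t)\right] .
\end{equation}
The bracket vanishes only if $4s$ and $2t$ are multiples of $2\pi$, which in $\mathcal{R}$ means $s = t = 0$. Its Hessian at the origin is positive definite, so it is at least $c(s^2 + t^2)$ on $\mathcal{R}$. A cube $B$ of side $\ell \geq 4$ contains at least $c\ell^d$ separated cubes of side 4, and (\ref{eqproduct}) gives
\begin{equation}
|\phi_B^\tau(s,t)| \leq \exp\left[-c\ell^d(s^2 + t^2)\right] , \qquad (s,t) \in \mathcal{R} , \label{eqgauss}
\end{equation}
for all boundary conditions. This is condition (iii) for $\lambda_E = \lambda_M = \sqrt{N}$.

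\section{Ising model in any dimension $d \geq 2$}
\label{Anydim}

We begin with $T \neq T_c$, where it is enough to combine known results, quoted in \ref{appknown}. The function $G(x-y) = \langle\sigma_x;\sigma_y\rangle$ then decays exponentially, and by the FKG and GHS inequalities
\begin{equation}
0 \leq \langle\sigma_x;\sigma_y\rangle_D^+ \leq G(x-y) \label{eqghs}
\end{equation}
for every $D$. The functions $\sigma_x + \sigma_y \pm \sigma_x\sigma_y$ are increasing. By the FKG inequality, a covariance in which a bond variable $\sigma_x\sigma_y$ appears is therefore bounded in absolute value by the covariance with $\sigma_x + \sigma_y$ in its place \cite{Lebowitz72}. It follows that in $\Lambda$ any sum of $n$ distinct spin or bond variables has variance at most $Cn$. This proves (ii) with $\lambda_E = \lambda_M = \sqrt{N}$.

Fixing a spin $\sigma_y$ to $+1$ raises $\langle\sigma_x\rangle_D^+$ by $\langle\sigma_x;\sigma_y\rangle_D^+/(1 + \langle\sigma_y\rangle_D^+) \leq G(x-y)$. We start from a very large $D$ and fix the outer neighbours of $\Lambda$ one at a time. For $x$ at distance at least $\sqrt{L}$ from the walls this yields
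\begin{equation}
0 \leq \overline{\sigma_x} - \langle\sigma_x\rangle \leq CL^{d-1}e^{-c\sqrt{L}} .
\end{equation}
In a monotone coupling, the finite and the infinite system thus agree at all such sites, except with probability $CL^{2d}e^{-c\sqrt{L}}$ at most. The remaining layer of spins and bonds has variance $O(L^{d-1/2}) = o(N)$. Newman's central limit theorem therefore carries over to $\Lambda$, and $(U,V)$ converges to a Gaussian vector with covariance matrix $\chi$. This matrix is positive definite by (\ref{eqgauss}). The entropy of the limit is $\ln(2\pi e\sqrt{\det\chi})$, and (\ref{eqentropy}) becomes (\ref{eqnoncrit}).

Now let $T = T_c$. For a cube $B$ of side $\ell \geq 4$, let $\Sigma^\tau$ be the covariance matrix of $(E_B, M_B)$ with boundary condition $\tau$, and put
\begin{equation}
\chi_\ell = \ell^{-d}\min_\tau\sum_{x,y \in B}\langle\sigma_x;\sigma_y\rangle_B^\tau .
\end{equation}
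All terms of the sum are nonnegative by the FKG inequality. The critical Gibbs state is unique, so for fixed $x-y$ they tend to $G(x-y)$, uniformly in $\tau$, as $x$ recedes from the boundary of $B$. Since $\sum_x G(x) = \infty$, we have $\chi_\ell \to \infty$. Expanding (\ref{eqgauss}) at the origin shows that the smaller eigenvalue of $\Sigma^\tau$ is at least $c\ell^d$. The larger one is at least $\chi_\ell\ell^d$. Hence $\det\Sigma^\tau \geq c\chi_\ell\ell^{2d}$.

Keep $\ell$ fixed and place $k = \lfloor L/(\ell+1)\rfloor^d$ separated copies of $B$ in $\Lambda$. From (\ref{eqinv}), (\ref{eqproduct}) and the inequality $\prod_j y_j \leq k^{-1}\sum_j y_j^k$ for $y_j \geq 0$, we obtain
\begin{equation}
\max_a P(a) \leq \frac{2}{\pi^2}\max_\tau\int_{\mathcal{R}}|\phi_B^\tau|^k ds\, dt = \frac{4 + o(1)}{\pi k\min_\tau\sqrt{\det\Sigma^\tau}} .
\end{equation}
The last step is Laplace's method. It is justified by (\ref{eqgauss}) and by the fact that $B$ has finitely many boundary conditions. Since $S_F \geq -\ln\max_a P(a)$,
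\begin{equation}
\liminf_{L \to \infty}\,(S_F - \ln N) \geq \frac{1}{2}\ln\chi_\ell - C .
\end{equation}
Here $\ell$ is arbitrary, and (\ref{eqdiverge}) follows.

\section{Boltzmann and Gibbs entropy at the critical point of the square lattice}
\label{Critical}

From now on $d = 2$ and $T = T_c$. The appropriate scales are
\begin{equation}
\lambda_E = L\sqrt{\ln L} , \qquad \lambda_M = L^{15/8} .
\end{equation}
Both are much larger than $\sqrt{N}$, so (\ref{eqgauss}) no longer implies condition (iii). Blocks of all sizes have to be used, and we need three estimates for them.

The first one limits the influence of distant spins. There is $0 < \alpha < 1$ such that, for $R \geq 2r \geq 2$, any $D \supset Q_R(x)$, any $\tau$, and any function $F \geq 0$ of the spins in $Q_r(x)$,
\begin{equation}
c\langle F\rangle \leq \langle F\rangle_D^\tau \leq C\langle F\rangle , \qquad |\langle F\rangle_D^\tau - \langle F\rangle| \leq C(r/R)^\alpha\langle F\rangle . \label{eqmix}
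\end{equation}
This is proved in \ref{appmix}.

The second one concerns a square $B$ of side $\ell$. We denote a central site of $B$ by $z$, so that $B$ and its neighbours lie in $Q_\ell(z)$. The fluctuations that remain in $B$ when all outside spins are given are
\begin{equation}
\xi = E_B - \langle E_B\rangle_B^\sigma , \qquad \zeta = M_B - \langle M_B\rangle_B^\sigma .
\end{equation}
It is shown in \ref{appblock} that, for large $\ell$,
\begin{eqnarray}
\langle\xi^2\rangle = \left[8/\pi + o(1)\right]\ell^2\ln\ell , \qquad \langle\xi^4\rangle \leq C\ell^4\ln^2\ell , \label{eqxi}\\
\langle\zeta^2\rangle \geq c\ell^{15/4} , \qquad \langle\zeta^4\rangle \leq C\ell^{15/2} , \label{eqzeta}\\
\left\langle(\langle E_B\rangle_B^\sigma - \langle E_B\rangle)^2\right\rangle = o(\ell^2\ln\ell) . \label{eqcondmean}
\end{eqnarray}

The third one, proved in \ref{appwall}, holds up to the walls. The energy $E(\mathcal{S})$ of any set $\mathcal{S}$ of bonds meeting $\Lambda$ satisfies
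\begin{equation}
\langle E(\mathcal{S});E(\mathcal{S})\rangle_\Lambda^+ \leq C|\mathcal{S}|\ln L + CL^2 . \label{eqwall}
\end{equation}
In particular $\overline{U^2}$ is bounded. By \cite{CGN1}, $V$ converges in distribution together with its moments. So condition (ii) holds.

We turn to condition (iii). The size of the blocks will depend on $(s,t)$, a device used for the magnetization in \cite{CGN2}. That work reverses whole Fortuin--Kasteleyn clusters, which changes the energy in an uncontrolled way. We resample blocks instead. Define
\begin{equation}
q(\ell) = s^2\ell^2\ln\ell + t^2\ell^{15/4} ,
\end{equation}
so that $q(L) = u^2 + v^2$ for $u = \lambda_E s$ and $v = \lambda_M t$. Since $\ell^{-1}\ln\ell$ decreases for $\ell \geq 3$,
\begin{equation}
q(\ell) \leq q(\ell') \leq (\ell'/\ell)^{15/4}q(\ell) , \qquad 3 \leq \ell \leq \ell' . \label{eqgrowth}
\end{equation}

Draw the spins outside $B$ from the infinite volume state, and fill $B$ twice, independently. The two values of $X_B$ differ by $\Delta = s(\xi - \xi') + t(\zeta - \zeta')$. Under reversal of all spins $\xi$ is even and $\zeta$ is odd, so $\langle\xi\zeta\rangle = 0$. This excludes a cancellation between energy and magnetization. Equations (\ref{eqxi}) and (\ref{eqzeta}) then give
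\begin{equation}
\langle\Delta^2\rangle = 2s^2\langle\xi^2\rangle + 2t^2\langle\zeta^2\rangle \geq cq(\ell) , \qquad \langle\Delta^4\rangle \leq Cq(\ell)^2 .
\end{equation}
We insert $1 - \cos\Delta \geq \Delta^2/2 - \Delta^4/24$ in (\ref{eqcos}). It follows that there are constants $\ell_0 \geq 4$ and $q_0 > 0$ such that
\begin{equation}
\left\langle 1 - |\phi_B^\sigma|^2\right\rangle \geq cq(\ell) \qquad \mbox{if } \ell \geq \ell_0 \mbox{ and } q(\ell) \leq q_0 .
\end{equation}
This is only an average over boundary conditions, but (\ref{eqmix}) makes it uniform on the larger square $D = Q_{2\ell}(z)$. Indeed, by (\ref{eqproduct}), for every $\tau$,
\begin{equation}
|\phi_D^\tau| \leq \langle|\phi_B^\sigma|\rangle_D^\tau \leq 1 - \frac{1}{2}\left\langle 1 - |\phi_B^\sigma|^2\right\rangle_D^\tau \leq 1 - cq(\ell) .
\end{equation}
For $\ell \leq L/6$ there is room in $\Lambda$ for $c(L/\ell)^2$ separated copies of $D$. A second use of (\ref{eqproduct}) gives
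\begin{equation}
|\phi| \leq \exp\left[-cq(\ell)(L/\ell)^2\right] , \qquad \ell_0 \leq \ell \leq L/6 , \quad q(\ell) \leq q_0 . \label{eqscale}
\end{equation}

Let $L \geq 6\ell_0$ and $(s,t) \in \mathcal{R}$. There are three cases. If $q(\ell_0) > q_0$, then $s^2 + t^2 \geq c$, and (\ref{eqgauss}) gives $|\phi| \leq e^{-cL^2}$, while $q(L)^{8/15} \leq CL^2$. If $q(\lfloor L/6\rfloor) \leq q_0$, then $q(L) \leq C$ and we use only $|\phi| \leq 1$. Otherwise there is an $\ell$ allowed in (\ref{eqscale}) with $q(\ell+1) > q_0$. By (\ref{eqgrowth}) it satisfies $q(\ell) \geq q_0/16$ and $(L/\ell)^2 \geq (q(L)/q_0)^{8/15}$. In all three cases
\begin{equation}
|\phi(u/\lambda_E, v/\lambda_M)| \leq C\exp\left[-c(u^2 + v^2)^{8/15}\right] . \label{eqdomination}
\end{equation}
This establishes (iii).

It remains to find the joint limit required in (i). The idea is that the spins on a coarse grid nearly determine $V$, but leave almost all of the variance of $U$ in independent blocks. Fix a large integer $K$, and put $\ell = \lfloor L/K\rfloor - 1$ and $R = \lfloor\ell\sqrt{K}\rfloor$. Arrange $K^2$ separated squares of side $\ell$ in $\Lambda$, with period $\ell + 1$. Keep only those squares $B_j$ whose central sites satisfy $Q_R(z_j) \subset \Lambda$. Their number is $K^2[1 - O(K^{-1/2})]$. We denote their fluctuations by $\xi_j$ and $\zeta_j$, and call the spins outside them external. The following bounds hold for $L$ large enough, depending on $K$, with constants that do not depend on $K$.

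Put $Y_j = \xi_j/\lambda_E$, $U' = \sum_j Y_j$ and $V' = V - \sum_j\zeta_j/\lambda_M$. Note that $V'$ is a function of the external spins. We have
\begin{equation}
E - \sum_j\xi_j = \sum_j\langle E_{B_j}\rangle_{B_j}^\sigma + E(\mathcal{S}) ,
\end{equation}
where $\mathcal{S}$ consists of the at most $CL^2K^{-1/2}$ bonds that meet $\Lambda$ but no $B_j$. Each term of the sum on the right has variance $o(\lambda_E^2)$, by (\ref{eqcondmean}) and (\ref{eqmix}). The last term is covered by (\ref{eqwall}). The $\zeta_j$ are uncorrelated, and $\overline{\zeta_j^2} \leq C\ell^{15/4}$ by (\ref{eqzeta}) and (\ref{eqmix}). Hence
\begin{equation}
\overline{(U - U')^2} \leq CK^{-1/2} , \qquad \overline{(V - V')^2} \leq CK^{-7/4} . \label{eqreplace}
\end{equation}

Given the external spins, the $Y_j$ are independent, with zero means and variances $w_j = \langle Y_j^2\rangle_{B_j}^\sigma$. Comparing each $Y_j$ with a Gaussian variable of the same variance, by Taylor expansion to third order, we get
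\begin{equation}
\Big|\prod_j\langle e^{iuY_j}\rangle_{B_j}^\sigma - \exp\Big(-\frac{u^2}{2}\sum_j w_j\Big)\Big| \leq C|u|^3\sum_j\langle|Y_j|^3\rangle_{B_j}^\sigma . \label{eqlyapunov}
\end{equation}
By (\ref{eqxi}) and (\ref{eqmix}), $\overline{Y_j^4} \leq CK^{-4}$. The mean of the right side is therefore at most $C|u|^3/K$.

The sum of the $w_j$ is random, but nearly constant. The number $w = \langle w_j\rangle$ does not depend on $j$, and by (\ref{eqxi}) it tends to $8/(\pi K^2)$ as $L \to \infty$. If $|z_i - z_j| > R + \ell$, then $w_i$ is determined by the spins outside $Q_R(z_j)$. Conditioning on these spins and applying (\ref{eqmix}) to $w_j$ gives
\begin{equation}
\left|\overline{(w_i - w)(w_j - w)}\right| \leq CK^{-\alpha/2}w\,\overline{|w_i - w|} \leq CK^{-4-\alpha/2} .
\end{equation}
There are at most $CK^3$ other pairs. Each contributes at most $CK^{-4}$, because $\overline{w_j^2} \leq \overline{Y_j^4}$. Adding all pairs and recalling the number of squares, we find
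\begin{equation}
\overline{\Big(\sum_j w_j - \frac{8}{\pi}\Big)^2} \leq CK^{-\alpha/2} . \label{eqconcentration}
\end{equation}

We now replace $(U,V)$ by $(U',V')$, average first over the spins in the squares, and replace $V'$ by $V$ again. Equations (\ref{eqreplace}), (\ref{eqlyapunov}) and (\ref{eqconcentration}) yield
\begin{equation}
\limsup_{L \to \infty}\left|\overline{e^{iuU + ivV}} - e^{-4u^2/\pi}\,\overline{e^{ivV}}\right| \leq C(1 + |u|^3 + |v|)K^{-\alpha/4} .
\end{equation}
The left side does not depend on $K$, so it is zero. Thus (i) holds. In the limit, $U$ is Gaussian with variance $8/\pi$ and is independent of $V$. The statement about $U$ alone is the plus case of the conjecture in \cite{Jiang}.

All three conditions are now verified. Let $f_*$ be the limit density of $V$, and $h_* = -\int f_*\ln f_*$. The joint density is $f(U,V) = \frac{1}{4}e^{-\pi U^2/16}f_*(V)$, and (\ref{eqlocal}) is the local limit theorem
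\begin{equation}
L^{23/8}\sqrt{\ln L}\;P(E,M) = 2e^{-\pi U^2/16}f_*(V) + o(1) , \label{eqcritlocal}
\end{equation}
valid uniformly in $E \in E_0 + 4\mathbb{Z}$ and $M \in N + 2\mathbb{Z}$. The Gaussian factor has entropy $\frac{1}{2}\ln(16e)$, so (\ref{eqentropy}) gives
\begin{equation}
S_G - \overline{S}_B = \frac{23}{8}\ln L + \frac{1}{2}\ln\ln L - \ln 8 + \frac{1}{2}\ln(16e) + h_* + o(1) .
\end{equation}
With $N = L^2$ this is (\ref{eqmain}).

If macroscopic states are specified by the energy alone, relation (\ref{eqSF}) still holds, and the one-variable form of (\ref{eqentropy}) gives a fully explicit result,
\begin{equation}
S_G - \overline{\ln W(E)} = \frac{1}{2}\ln\left(\frac{e}{2}N\ln N\right) + o(1) . \label{eqenergyonly}
\end{equation}
In the same way, the Shannon entropy of $M$ alone is $\frac{15}{16}\ln N - \ln 2 + h_* + o(1)$. Its sum with (\ref{eqenergyonly}) equals (\ref{eqmain}). The mutual information between the exact values of the critical energy and magnetization therefore tends to zero.

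\section{Conclusion}
\label{Conclusion}

For independent particles, each macroscopic variable contributes $\frac{1}{2}\ln N$ to the difference between the Gibbs and the mean Boltzmann entropy \cite{ZK}. Equations (\ref{eqnoncrit}) and (\ref{eqdiverge}) show how far this rule extends in the Ising ferromagnet. In every dimension $d \geq 2$ it holds, up to a bounded term, if and only if the temperature is not critical. In this sense the expectation of \cite{ZK} that critical states have a large entropy of fluctuations is correct, although the ratio $S_F/S_G$ proposed there as a criterion always vanishes.

On the square lattice the excess at the critical point is given by (\ref{eqmain}). The coefficient of $\ln N$ jumps from 1 to $23/16$. The jump equals $\gamma/(2d\nu)$, with the critical exponents $\gamma = 7/4$ and $\nu = 1$. The term $\frac{1}{2}\ln\ln N$ comes from the logarithmic divergence of the specific heat.

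The expansions were proved for the plus boundary condition, and without a rate for the error terms. The constant $h_*$ is defined by the limit density of the magnetization and has not been evaluated in closed form. For $d \geq 3$ we have proved that $S_F - \ln N$ diverges at $T_c$, but have not determined how fast.

\appendix

\section{From the characteristic function to the entropy}
\label{appfourier}

Assume (i)--(iii). Let $\psi_L$ be the characteristic function of $(U,V)$ on the rescaled rectangle $\mathcal{R}$, and zero outside it. By dominated convergence, $\psi_L$ tends in $L^1$ to the characteristic function of the limit. The limit therefore has a bounded and uniformly continuous density $f$, and (\ref{eqlocal}) follows from (\ref{eqinv}).

Let $f_L$ be equal to $\lambda_E\lambda_M P(E,M)/8$ on the cell with sides $4/\lambda_E$ and $2/\lambda_M$ centred at $(U,V)$. This is a probability density, it tends to $f$ uniformly, and
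\begin{equation}
S_F = \ln\frac{\lambda_E\lambda_M}{8} - \int f_L\ln f_L .
\end{equation}
Over any bounded region the integral converges to that of $f\ln f$. Since the $f_L$ are uniformly bounded, $|f_L\ln f_L| \leq Cf_L^{3/4}$, and H\"{o}lder's inequality gives
\begin{equation}
\int_{|y| > R}f_L^{3/4}dy \leq \left(\int|y|^2f_L\,dy\right)^{3/4}\left(\int_{|y| > R}|y|^{-6}dy\right)^{1/4} .
\end{equation}
By (ii) this vanishes for $R \to \infty$, uniformly in $L$. The same bound holds for $f$, which proves (\ref{eqentropy}). The argument is identical for a single variable.

\section{Known properties of the Ising model}
\label{appknown}

We use the following correlation inequalities \cite{FV}. By the FKG inequality, increasing functions of the spins have nonnegative covariance under any boundary condition, and their means increase with the boundary spins. By the Griffiths inequalities, products of spins have nonnegative means and covariances under the plus boundary condition, $\langle\sigma_x\sigma_y\rangle_D^\tau \leq \langle\sigma_x\sigma_y\rangle_D^+$, and the right side decreases as $D$ grows. By the GHS inequality \cite{GHS}, $\langle\sigma_x;\sigma_y\rangle_D^+$ increases as $D$ grows. The Lebowitz inequality \cite{Lebowitz74} gives $\langle M_B^4\rangle \leq 3\langle M_B^2\rangle^2$ at $T_c$.

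For $d \geq 2$ and $T \neq T_c$, $G(x) \leq Ce^{-c|x|}$ \cite{ABF, MW, DGR}. When $G$ is summable, the centred pair $(E_B, M_B)$ of a growing cube, divided by $\sqrt{|B|}$, converges in the state $\langle\cdot\rangle$ to a Gaussian vector whose covariance $\chi$ is the limiting covariance per site \cite{Newman}. At $T_c$ the Gibbs state is unique \cite{Yang, AF, ADS}, hence symmetric under spin reversal, and $\sum_x G(x) = \infty$ \cite{Simon}.

The rest of this appendix, and the following ones, refer to $d = 2$ and $T = T_c$. The spin correlations obey \cite{MW, DHN, CHI15}
\begin{equation}
c|x|^{-1/4} \leq \langle\sigma_0\sigma_x\rangle \leq C|x|^{-1/4} , \qquad \langle\sigma_0\rangle_{Q_r(0)}^+ \leq Cr^{-1/8} , \label{eqspin}
\end{equation}
for $x \neq 0$ and $r \geq 1$. In the square with plus boundary condition, $M/L^{15/8}$ converges in distribution, together with its exponential moments (\cite{CGN1}, Corollaries 1.6 and 3.8).

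For a bond $b = \{x,y\}$ let $\epsilon_b = \sigma_x\sigma_y - 1/\sqrt{2}$, so that $\langle\epsilon_b\rangle = 0$. The position of a bond is that of a chosen end, taken in $\Lambda$ if the bond meets $\Lambda$. Then
\begin{equation}
\langle\epsilon_b\rangle_{Q_r(b)}^+ \leq \frac{C}{r} , \qquad \langle\epsilon_b\epsilon_{b'}\rangle = \frac{1 + o(1)}{\pi^2\|b - b'\|^2} , \label{eqenergy}
\end{equation}
where $\|b - b'\| \to \infty$ is the Euclidean distance. The first relation follows from the main theorem of \cite{HS}. For the second see \cite{Hecht, CHI21}.

Finally, we use the Fortuin--Kasteleyn (FK) representation \cite{Grimmett}, in which spins joined by open bonds are equal. Theorem 1 of \cite{DHN} states that the critical crossing probabilities of rectangles of a given shape stay away from 0 and 1, uniformly in their size and boundary condition. Applied in successive dyadic annuli, it has the following standard consequence. There is $0 < \alpha < 1$ such that, for $R \geq 2r \geq 2$ and any FK boundary condition, each of two events has probability at least $1 - (r/R)^\alpha$: that no open path joins $Q_r$ to the outside of $Q_R$, and that $Q_R \setminus Q_r$ contains an open circuit around $Q_r$.

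\section{Influence of boundary spins}
\label{appmix}

Estimates of the type (\ref{eqmix}) are known \cite{DHN, TV}. We give a short proof of the form needed here, which allows arbitrary boundary spins. By conditioning, it suffices to take $D = Q_R$.

Let $Z(\tau,\eta)$ be the partition function of the annulus $Q_R \setminus Q_r$, with spins $\tau$ outside $Q_R$ and $\eta$ in $Q_r$. Put
\begin{equation}
\Gamma(\tau,\eta) = \frac{Z(+,+)Z(\tau,\eta)}{Z(+,\eta)Z(\tau,+)} .
\end{equation}
The ratio $Z(+,\eta)/Z(\tau,\eta)$ is the mean of an increasing function in the annulus with boundary condition $(\tau,\eta)$, so it increases with $\eta$. Thus $\Gamma$ decreases with $\eta$, and in the same way with $\tau$. With spin reversal symmetry this gives
\begin{equation}
1 \leq \Gamma(\tau,\eta) \leq \Gamma(-,-) = \theta^{-2} , \qquad \theta = Z(+,-)/Z(+,+) .
\end{equation}
In the FK representation with all boundary sites wired together, $\theta$ is the probability that no open path crosses the annulus. Hence $\theta \geq 1 - (r/R)^\alpha \geq 1 - 2^{-\alpha}$.

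The distribution of $\eta$ under $\tau$ is obtained from its distribution under the plus condition by multiplying with $\Gamma$ and normalizing. The probabilities of $\eta$ under any two boundary conditions thus have a ratio between $\theta^4$ and $\theta^{-4}$. The state $\langle\cdot\rangle$ is a mixture of boundary conditions, and (\ref{eqmix}) follows.

We also need a two-sided version of the first bound in (\ref{eqenergy}). For $r \geq 4$, let $g$ be the conditional mean of $\epsilon_b$ given the spins outside $Q_{\lfloor r/2\rfloor - 1}(b)$. By the Griffiths inequalities and (\ref{eqenergy}), $g \leq C/r$. Since $\langle g\rangle = 0$, this implies $\langle|g|\rangle \leq 2C/r$. Applying (\ref{eqmix}) to $|g|$, we find for every $\tau$
\begin{equation}
|\langle\epsilon_b\rangle_D^\tau| \leq \frac{C}{r+1} \qquad \mbox{if } D \supset Q_r(b) . \label{eqonebond}
\end{equation}
For $0 \leq r < 4$ this is trivial.

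\section{Moments of a block}
\label{appblock}

Let $B$ be a square of side $\ell$. There are two bonds per site, so by (\ref{eqenergy}) the sum of $\langle\epsilon_b\epsilon_{b'}\rangle$ over all $b'$ within distance $r$ of $b$ is $[4/\pi + o(1)]\ln r$. Its terms are nonnegative. For an upper bound on the variance of $E_B$ we take $r = 2\ell$. For a lower bound we take $r = \ell/\ln\ell$ and keep the bonds $b$ farther than this from the boundary, which are almost all of them. The result is
\begin{equation}
\langle E_B;E_B\rangle = \left[8/\pi + o(1)\right]\ell^2\ln\ell . \label{eqvarblock}
\end{equation}
By the same upper bound, the bonds within distance $\kappa\ell$ of the boundary of $B$ have an energy with variance at most $C\kappa\ell^2\ln\ell$. Taking a conditional mean does not increase it. To the other bonds we apply (\ref{eqonebond}). For fixed $\kappa > 0$ and large $\ell$ we obtain
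\begin{equation}
\left\langle(\langle E_B\rangle_B^\sigma - \langle E_B\rangle)^2\right\rangle \leq C\kappa\ell^2\ln\ell + C\ell^2/\kappa^2 .
\end{equation}
Since $\kappa$ is arbitrary, this proves (\ref{eqcondmean}). Subtracting it from (\ref{eqvarblock}) gives the first part of (\ref{eqxi}).

For four bonds $b_1, \dots, b_4$ let $r_i = 1 + \min_{j \neq i}|b_i - b_j|$. The squares $Q_{\lfloor r_i/4\rfloor}(b_i)$ with $r_i \geq 10$ are separated, and none of them meets another of the four bonds. Conditioning on the spins outside these squares and using (\ref{eqonebond}) gives
\begin{equation}
|\langle\epsilon_{b_1}\epsilon_{b_2}\epsilon_{b_3}\epsilon_{b_4}\rangle| \leq \frac{C}{r_1r_2r_3r_4} .
\end{equation}
We sum this over bonds meeting $B$. At the cost of a constant factor, $b_1$ and $b_2$ can be taken to be a closest pair. Fix them first. If $b_3$ and $b_4$ are nearest to each other, the sum of $1/(r_3r_4)$ is at most $C\ell^2\ln\ell$. Otherwise one of them, say $b_3$, is nearest to $b_1$ or $b_2$. Then the sum of $1/r_4$ over $b_4$ is at most $C\ell$, and so is the subsequent sum of $1/r_3$ over $b_3$. The final sum of $(1 + |b_1 - b_2|)^{-2}$ is at most $C\ell^2\ln\ell$. Therefore
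\begin{equation}
\langle\xi^4\rangle \leq 16\left\langle(E_B - \langle E_B\rangle)^4\right\rangle \leq C\ell^4\ln^2\ell ,
\end{equation}
which completes (\ref{eqxi}).

For the magnetization, the Lebowitz inequality and (\ref{eqspin}) give $\langle\zeta^4\rangle \leq 16\langle M_B^4\rangle \leq 48\langle M_B^2\rangle^2 \leq C\ell^{15/2}$. Furthermore,
\begin{equation}
\langle\zeta^2\rangle = \sum_{x,y \in B}\left[\langle\sigma_x\sigma_y\rangle - \big\langle\langle\sigma_x\rangle_B^\sigma\langle\sigma_y\rangle_B^\sigma\big\rangle\right] .
\end{equation}
Each term is a mean of conditional covariances, and is nonnegative by the FKG inequality. If $x \neq y$ are both at distance at least $\ell/4$ from the boundary, the term is at least $c|x-y|^{-1/4} - C\ell^{-1/4}$, by (\ref{eqspin}). This exceeds $\ell^{-1/4}$ when $|x-y|/\ell$ is below a small constant. There are at least $c\ell^4$ such pairs, and (\ref{eqzeta}) follows.

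\section{Energy fluctuations near the walls}
\label{appwall}

For a bond $b$ meeting $\Lambda$, let its depth $\delta \geq 1$ be its distance from the complement of $\Lambda$. For $r \geq 2(\delta + 1)$ define
\begin{equation}
g_b = \langle\epsilon_b\rangle_{Q_r(b) \cap \Lambda}^\sigma , \qquad g_b^+ = \langle\epsilon_b\rangle_{Q_r(b) \cap \Lambda}^+ .
\end{equation}
By the Griffiths inequalities and (\ref{eqonebond}), $g_b \leq g_b^+ \leq C/\delta$. We first show that $g_b$ is usually close to $g_b^+$.

Let $\mathcal{A}$ be the event that a nearest neighbour path of down spins joins the outside of $Q_r(b)$ to $Q_{\delta+1}(b)$. In the FK representation, declare all bonds not meeting $\Lambda$ open. The resulting measure dominates the infinite volume one. An open circuit in $Q_r(b)$ around $Q_{\delta+1}(b)$ has to leave $\Lambda$, so its spins are up and it excludes $\mathcal{A}$. Hence the probability of $\mathcal{A}$ satisfies $P_{\mathcal{A}} \leq C(\delta/r)^\alpha$.

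Reveal the spins outside $Q_r(b)$, all clusters of down spins that reach outside $Q_r(b)$, and the neighbours of these clusters. The unrevealed set $D \subset Q_r(b) \cap \Lambda$ has the plus boundary condition. If $\mathcal{A}$ does not occur, then $D \supset Q_\delta(b) \cap \Lambda$, and the conditional mean of $\epsilon_b$ is $\langle\epsilon_b\rangle_D^+ \geq g_b^+$. On the other hand, $\mathcal{A}$ depends only on spins outside $Q_\delta(b)$. By (\ref{eqonebond}), the mean of $\epsilon_b$ given $\mathcal{A}$ is thus at least $-C/\delta$. Together, $\overline{\epsilon_b} \geq (1 - P_{\mathcal{A}})g_b^+ - CP_{\mathcal{A}}/\delta$, and so
\begin{equation}
\overline{|g_b - g_b^+|} = g_b^+ - \overline{\epsilon_b} \leq \frac{C}{\delta}\left(\frac{\delta}{r}\right)^\alpha . \label{eqscreen}
\end{equation}

Now take two bonds $b$ and $b'$ with depths $\delta \leq \delta'$, at distance $\rho$. If $\rho \leq 20\delta$, we condition on the spins outside the two squares of radius $\lfloor\rho/40\rfloor$ around them. Then (\ref{eqonebond}) gives
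\begin{equation}
|\langle\epsilon_b;\epsilon_{b'}\rangle_\Lambda^+| \leq C(1 + \rho)^{-2} ,
\end{equation}
a bound which is trivial for $\rho < 40$. Such pairs contribute at most $C|\mathcal{S}|\ln L$ to the variance in (\ref{eqwall}).

If $\rho > 20\delta$, take $r = \lfloor\rho/4\rfloor$, and define $g_{b'}$ as above with the same $r$. The two squares are separated, so the covariance of the bonds equals that of $g_b - g_b^+$ and $g_{b'}$. Since $\delta' \leq 2\rho$, equation (\ref{eqonebond}) gives $|g_{b'}| \leq C/\min(\delta', r) \leq C/\delta'$. With (\ref{eqscreen}) and $\delta \leq \delta'$,
\begin{equation}
|\langle\epsilon_b;\epsilon_{b'}\rangle_\Lambda^+| \leq \frac{C}{\delta\delta'}\left(\frac{\delta}{\rho}\right)^\alpha \leq C(\delta\delta')^{\alpha/2 - 1}\rho^{-\alpha} .
\end{equation}
For fixed $b$ and $2^n \leq \rho < 2^{n+1}$, there are at most $C2^n$ bonds $b'$ of each depth $\delta' \leq 2^{n+2}$. Their contribution is at most $C\delta^{\alpha/2 - 1}2^{n(1 - \alpha/2)}$. The sum over $2^n \leq L$ is at most $C\delta^{\alpha/2 - 1}L^{1 - \alpha/2}$. Finally, there are at most $CL$ bonds $b$ of each depth $\delta \leq L$, so all these pairs together contribute at most $CL^2$. This proves (\ref{eqwall}).

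\end{document}
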